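\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem*{obs}{Observation}
\newtheorem{example}{Example}

\newcommand{\GB}{(G,\mathcal B)}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ll}{\mathcal L}
\newcommand{\dep}{\mathsf{dependent}}
\newcommand{\ind}{\mathsf{independent}}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Quasi-graphic matroids: a short proof]{A Short Proof of the Description of Quasi-Graphic Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowler, Funk, and Slilaty showed that when a quasi-graphic matroid or its framework is connected, the matroid is given by a proper bracelet function, or equivalently by a proper tripartition of the cycles of the framework. We give a short proof that uses only textbook facts about graphs and matroids. One rank inequality reduces the two connectivity hypotheses to a single case, and one application of strong circuit elimination then yields the tripartition. We also prove directly that both constructions always define matroids, and determine exactly when the description remains valid without connectivity.
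\end{abstract}

\maketitle

{\hypersetup{hidelinks}\tableofcontents}

\section{Context and motivation}

Zaslavsky \cite{Z1,Z2} associated two matroids with a biased graph, its frame matroid and its lift matroid. The union of two disjoint unbalanced cycles, called a \emph{bracelet}, is independent in the first and is a circuit of the second. In the quasi-graphic matroids of Geelen, Gerards, and Whittle \cite{GGW}, dependent and independent bracelets may occur together. Bowler, Funk, and Slilaty found two ways of saying which patterns are possible. One labels the bracelets, subject to a local rule. The other sorts the unbalanced cycles into two types. Their main theorem, in its corrected form, is as follows; the terms are defined below.

\begin{theorem}[{\cite[Theorem 1.2]{BFS}, \cite{BFScorr}}]\label{thm:main}
Suppose that a matroid $M$ and a biased graph $\GB$ satisfy $E(M)=E(G)$, and that at least one of $M$ and $G$ is connected. Then these statements are equivalent.
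\begin{enumerate}
\item $M=M(G,\Bb,\chi)$ for some proper bracelet function $\chi$.
\item $M=M(G,\Bb,\Ll,\Ff)$ for some proper tripartition $(\Bb,\Ll,\Ff)$ of the cycles of $G$.
\item $G$ is a framework for $M$, and a cycle of $G$ is a circuit of $M$ exactly when it belongs to $\Bb$.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof, all of which is contained in Section \ref{sec:proof}. Section \ref{sec:further}, which is not needed for Theorem \ref{thm:main}, gives short proofs of the accompanying existence theorems and finds the exact condition that can replace connectivity.

\subsection{Biased graphs}

Graphs are finite, and may have loops and parallel edges. We identify a set $X$ of edges with the subgraph it induces, and write $V(X)$ for the vertex set and $c(X)$ for the number of components of this subgraph. The \emph{cyclomatic number} $\beta(X)=|X|-|V(X)|+c(X)$ is the nullity of $X$ in the cycle matroid. Two cycles \emph{meet} if they share a vertex, and are \emph{disjoint} otherwise. A \emph{leaf} is a vertex of degree one, where loops count twice.

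A \emph{bicycle} is a connected leafless graph with one more edge than it has vertices. Suppressing the vertices of degree two shows that a bicycle is one of the following:
\begin{itemize}
\item a \emph{theta}, formed by three internally disjoint paths with the same two ends;
\item two cycles with exactly one common vertex; or
\item two disjoint cycles together with a minimal path joining them.
\end{itemize}

A \emph{biased graph} $\GB$ consists of a graph $G$ and a set $\Bb$ of its cycles with the \emph{theta property}: no theta has exactly two of its cycles in $\Bb$. The cycles in $\Bb$ are \emph{balanced} and the others are \emph{unbalanced}. A bicycle of the second or third kind with both cycles unbalanced is a \emph{tight} or \emph{loose handcuff}, respectively.

\subsection{Quasi-graphic matroids}

A graph $G$ is a \emph{framework} for a matroid $M$, which is then called \emph{quasi-graphic}, if
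\begin{enumerate}
\item[\textsc{(q1)}] $E(G)=E(M)$;
\item[\textsc{(q2)}] $r(E(H))\le |V(H)|$ for every component $H$ of $G$;
\item[\textsc{(q3)}] for every vertex $v$, no non-loop edge at $v$ is in $\cl(E(G-v))$; and
\item[\textsc{(q4)}] $c(X)\le 2$ for every circuit $X$ of $M$.
\end{enumerate}

A \emph{bracelet function} $\chi$ for $\GB$ gives each bracelet one of the values $\dep$ and $\ind$. Bracelets $B$ and $B'$ are \emph{adjacent} if $\beta(B\cup B')=3$, and $\chi$ is \emph{proper} if it agrees on every pair of adjacent bracelets. Whether or not $\chi$ is proper, let $\Cc(G,\Bb,\chi)$ consist of
\begin{itemize}
\item the balanced cycles,
\item the thetas with no balanced cycle and the tight handcuffs,
\item the bracelets of value $\dep$, and
\item the loose handcuffs whose bracelet has value $\ind$.
\end{itemize}
We write $M=M(G,\Bb,\chi)$ when this is the set of circuits of $M$.

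A partition $(\Bb,\Ll,\Ff)$ of the cycles of $G$ into three possibly empty sets is a \emph{proper tripartition} if $\Bb$ has the theta property and no cycle in $\Ll$ is disjoint from a cycle in $\Ff$. It \emph{induces} a bracelet function $\chi$, whose value is $\dep$ when both cycles are in $\Ll$ and $\ind$ when both are in $\Ff$. By $\Cc(G,\Bb,\Ll,\Ff)$ and $M(G,\Bb,\Ll,\Ff)$ we mean $\Cc(G,\Bb,\chi)$ and $M(G,\Bb,\chi)$ for this $\chi$.

We use the following standard facts about matroids \cite[Chapters 1 and 4]{Oxley}. In a connected matroid any two distinct elements lie in a common circuit. If $S\cap T=\emptyset$ and $r(S\cup T)=r(S)+r(T)$, then each circuit in $S\cup T$ lies in $S$ or in $T$. Finally, \emph{strong circuit elimination} says that for circuits $X,Y$ and elements $e\in X\cap Y$ and $f\in Y-X$, some circuit contained in $(X\cup Y)-e$ contains $f$.

\subsection{Earlier work}

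The only previous proof of Theorem \ref{thm:main} that we know is the one in \cite{BFS,BFScorr}, on which recent applications such as \cite{BCW,CXZ} rely. The central point is that two bracelets with a common cycle are both dependent or both independent. In \cite{BFS} this is reached in three stages. Adjacent bracelets are described by classifying the bridgeless graphs of cyclomatic number three. A case analysis then shows that adjacent bracelets agree; it is carried out once for connected $G$ and again, with a further contraction argument, for connected $M$. Lastly, Tutte's path theorem \cite[(4.34)]{Tutte} is used to join any two bracelets with a common cycle by a chain of adjacent ones.

We compare the two bracelets directly, in Lemma \ref{lem:key}. This removes the classification, both case analyses, and Tutte's theorem. Nor do we need the rank formula for $M(G,\Bb,\Ll,\Ff)$ used in \cite{BFS}.

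Several ingredients come from earlier work, although we prove them all here. Lemmas \ref{lem:grow} and \ref{lem:circuits} are in essence \cite[Lemmas 2.3, 2.6, and 3.3]{GGW}, as applied in \cite{BFS}. Lemma \ref{lem:component} is \cite[Lemma 2.3]{BFS}, with a different proof. Strong elimination between a loose handcuff and a disconnected circuit is used in \cite[Lemma 3.7]{GGW} to derive \textsc{(q4)} for connected graphs, and a similar elimination, for three disjoint cycles, ends the proof of \cite[Theorem 2.1]{BFS}. Our observation is that this step applies to any two bracelets with a common cycle, however their other cycles overlap.

\section{From frameworks to tripartitions of cycles}\label{sec:proof}

Throughout this section $M$ is a matroid and $\GB$ is a biased graph with $E(G)=E(M)$. The labels (1), (2), and (3) refer to the statements in Theorem \ref{thm:main}.

\subsection{Circuits}

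Call a set $X$ of edges \emph{overfull} if $|X|>|V(X)|$. A minimal overfull set is connected and leafless, and has $|X|=|V(X)|+1$. As no bicycle properly contains another, the minimal overfull sets are exactly the bicycles.

For a bracelet function $\chi$, let $\Dd(\chi)$ consist of the balanced cycles, the bracelets of value $\dep$, and the overfull sets. No cycle or bracelet properly contains a member of $\Dd(\chi)$, and the only bicycles that contain a bracelet are the loose handcuffs. So the definition of $\Cc(G,\Bb,\chi)$ can be restated.

\begin{obs}
$\Cc(G,\Bb,\chi)$ is the set of minimal members of $\Dd(\chi)$.
\end{obs}

In particular, if $M=M(G,\Bb,\chi)$, then a bracelet is a circuit of $M$ when its value is $\dep$, and is independent in $M$ otherwise.

\begin{lemma}\label{lem:grow}
\mbox{}
\begin{enumerate}
\item[(a)] Axiom \textup{\textsc{(q3)}} holds if and only if every circuit of $M$ is leafless.
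\item[(b)] Suppose $G$ is a framework for $M$ and $I$ is independent. Let $H_1,\dots,H_k$ be the components of $G$ containing edges of $I$, and let $H$ be their union. Then
\[
|I|-|V(I)|\ \le\ r(H)-\sum_{i=1}^k r(H_i)\ \le\ 0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A non-loop edge $e$ at $v$ is in $\cl(E(G-v))$ exactly when some circuit has $e$ as its only edge at $v$.

(b) By (a), an independent set stays independent when we add an edge joining it to a new vertex. Doing so for as long as possible, we extend $I$ to an independent set $J\subseteq H$ with $V(J)=V(H)$. Then
\[
|I|-|V(I)|=|J|-|V(H)|\le r(H)-\sum_{i=1}^k |V(H_i)| .
\]
The first inequality now follows from \textsc{(q2)}, and the second is subadditivity of rank.
\end{proof}

\begin{lemma}\label{lem:circuits}
Statement $(3)$ holds if and only if $M=M(G,\Bb,\chi)$ for some bracelet function $\chi$, not necessarily proper.
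\end{lemma}

\begin{proof}
Suppose $M=M(G,\Bb,\chi)$. No independent set is overfull, which gives \textsc{(q2)}. Each circuit is leafless and has at most two components, which gives \textsc{(q3)} and \textsc{(q4)}. The cycles that are circuits are those in $\Bb$.

Conversely, assume (3), and let $\chi(B)=\dep$ exactly when the bracelet $B$ is a circuit of $M$. Overfull sets are dependent by Lemma \ref{lem:grow}(b), so every member of $\Dd(\chi)$ is dependent. A circuit that is not overfull has all degrees equal to two, because it is leafless. By \textsc{(q4)} it is either a cycle, necessarily balanced, or the union of two disjoint cycles, necessarily unbalanced. So every circuit belongs to $\Dd(\chi)$. Hence the circuits of $M$ are the minimal members of $\Dd(\chi)$.
\end{proof}

\subsection{Independent bracelets}

The connectivity hypothesis is used only in the next lemma.

\begin{lemma}\label{lem:component}
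If $(3)$ holds and $M$ or $G$ is connected, then each independent bracelet lies in a single component of $G$.
\end{lemma}

\begin{proof}
Suppose that an independent bracelet $I$ has its cycles in distinct components $H_1$ and $H_2$ of $G$. Since $|I|=|V(I)|$, Lemma \ref{lem:grow}(b) gives $r(H_1\cup H_2)=r(H_1)+r(H_2)$. A circuit with edges in both $H_1$ and $H_2$ would lie in $H_1\cup H_2$ by \textsc{(q4)}, so there is no such circuit. Thus neither $G$ nor $M$ is connected.
\end{proof}

\begin{lemma}\label{lem:key}
Suppose $M=M(G,\Bb,\chi)$, and let $C\cup D$ be an independent bracelet lying in a single component of $G$. Then the cycle $C$ is in no dependent bracelet.
\end{lemma}

\begin{proof}
Suppose that $X=C\cup D'$ is a dependent bracelet, and so a circuit. Let $P$ be a minimal path joining $C$ to $D$. The loose handcuff $Y=C\cup P\cup D$ is also a circuit. Let $f$ be the edge of $P$ with an end in $C$. Since $D$ and $D'$ are both disjoint from $C$, we have $f\notin X$, and $f$ is the only edge of $(X\cup Y)-C$ with an end in $C$.

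Choose $e\in C$. Strong circuit elimination gives a circuit $Z$ with $f\in Z\subseteq (X\cup Y)-e$. The set $W=V(Z)\cap V(C)$ contains exactly one end of $f$. All other edges of $Z$ with an end in $W$ lie in $C-e$, so they form a forest on $W$. The degrees in $Z$ of the vertices of $W$ therefore sum to at most
\[
2(|W|-1)+1<2|W| .
\]
Hence the circuit $Z$ has a leaf, which is impossible.
\end{proof}

\subsection{The three descriptions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
($1\Rightarrow 3$.) This is part of Lemma \ref{lem:circuits}.

($3\Rightarrow 2$.) By Lemma \ref{lem:circuits}, $M=M(G,\Bb,\chi)$ for some $\chi$. Let $\Ll$ consist of the cycles that lie in dependent bracelets, and let $\Ff$ consist of the other unbalanced cycles. A dependent bracelet has both cycles in $\Ll$. By Lemmas \ref{lem:component} and \ref{lem:key}, an independent bracelet has both cycles in $\Ff$. So no bracelet has one cycle in each. Thus $(\Bb,\Ll,\Ff)$ is proper, and it induces $\chi$.

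($2\Rightarrow 1$.) Let $\chi$ be induced by $(\Bb,\Ll,\Ff)$, and let $B,B'$ be adjacent bracelets. Submodularity of rank in the cycle matroid gives
\[
\beta(B\cap B')\ge\beta(B)+\beta(B')-\beta(B\cup B')=2+2-3=1 .
\]
So $B$ and $B'$ have a common cycle. Whether this cycle is in $\Ll$ or in $\Ff$ determines both $\chi(B)$ and $\chi(B')$. Hence $\chi$ is proper.
\end{proof}

The assumption that $\Bb$ has the theta property excludes no framework \cite[Lemma 3.2]{GGW}. Indeed, if two cycles of a theta are circuits, then eliminating a common edge gives a leafless circuit, which can only be the third cycle. So Theorem \ref{thm:main} describes every connected quasi-graphic matroid.

\section{On the two constructions}\label{sec:further}

No connectivity is assumed in this section.

\subsection{Matroids from tripartitions}

The next result is \cite[Theorem 2.5]{BFS}. There it rests on a check of circuit elimination that treats separately unions of cyclomatic number $2$, $3$, $4$, and at least $5$. We show instead that a failure could occur only in a theta. The argument is close in spirit to those for frame and lift matroids in \cite[Theorems 5.2 and 6.2]{GGW}.

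\begin{theorem}\label{thm:exists}
For every proper tripartition $(\Bb,\Ll,\Ff)$ of the cycles of a graph $G$, there is a matroid whose set of circuits is $\Cc(G,\Bb,\Ll,\Ff)$.
\end{theorem}

\begin{proof}
Write $\Cc=\Cc(G,\Bb,\Ll,\Ff)$. Its members are non-empty and leafless, and by the Observation none contains another. Suppose that circuit elimination fails. Then there are distinct $X,Y\in\Cc$ and $e\in X\cap Y$ such that, with $Z=X\cup Y$, the set $Z-e$ contains no member of $\Cc$. In particular, $Z-e$ has no overfull subset.

\begin{claim}
$\beta(Z)\le 2$.
\end{claim}

\begin{proof}[Proof of Claim]
If $Z$ is connected, this follows from $|Z|-1\le |V(Z)|$. Otherwise $X$ or $Y$ is disconnected, and so is a bracelet with both cycles in $\Ll$. One of these cycles, say $C$, lies in $Z-e$. Suppose $Z-e$ contains another cycle $D$; it must be unbalanced. If $D$ meets $C$, then $C\cup D$ is overfull. If not, then $D\in\Ll$ and $C\cup D\in\Cc$. Both are impossible, so $\beta(Z-e)=1$ and $\beta(Z)\le2$.
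\end{proof}

As $Z$ is leafless, it is a cycle, two disjoint cycles, or a bicycle. Of these graphs, only a theta is the union of two leafless proper subgraphs with a common edge. (In a bicycle of the third kind, no leafless proper subgraph uses an edge of the joining path.) So $Z$ is a theta, and $X$ and $Y$ are two of its cycles, balanced because they are in $\Cc$. The third cycle avoids $e$ and is balanced by the theta property, a contradiction.
\end{proof}

\subsection{Matroids from bracelet functions}

The following combines \cite[Theorem 2.4 and Lemma 2.8]{BFS}. The consequence of Tutte's path theorem used there can be had by the familiar device of rerouting an unbalanced cycle through a theta.

\begin{theorem}\label{thm:bracelet}
Every proper bracelet function $\chi$ for a biased graph $\GB$ is induced by a proper tripartition $(\Bb,\Ll,\Ff)$. Consequently there is a matroid whose set of circuits is $\Cc(G,\Bb,\chi)$.
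\end{theorem}

\begin{proof}
It is enough to show that $\chi$ agrees on bracelets with a common cycle. For then we may take $\Ll$ to be the cycles in bracelets of value $\dep$, take $\Ff$ to be the other unbalanced cycles, and apply Theorem \ref{thm:exists}.

Suppose that bracelets $C\cup D$ and $C\cup D'$ have different values, and choose them with $|D\cup D'|$ least. They are not adjacent, so $\beta(D\cup D')\ne2$. Hence $D$ and $D'$ share at least two vertices, and $D'$ contains a path $P$ that joins two vertices of $D$ and has no edge or internal vertex in $D$. The ends of $P$ divide $D$ into paths $Q$ and $R$. Since $D$ is unbalanced, the theta property lets us assume that $D''=P\cup Q$ is unbalanced.

The bracelet $C\cup D''$ is adjacent to $C\cup D$, so its value differs from that of $C\cup D'$. By minimality $D''\cup D'=D\cup D'$, and so $R\subseteq D'$. But then $D'=P\cup R$ and $\beta(D\cup D')=2$, a contradiction.
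\end{proof}

\subsection{Disconnected frameworks}

As noted in \cite{BFS,BFScorr}, the connectivity hypothesis in Theorem \ref{thm:main} cannot simply be dropped.

\begin{example}
Let $G$ consist of three disjoint unbalanced loops $a,b,c$, and let $M$ have $\{a,b\}$ as its only circuit. Then (3) holds. But (2) fails, since the bracelet $\{a,b\}$ would put $a$ in $\Ll$ and the bracelet $\{a,c\}$ would put $a$ in $\Ff$.
\end{example}

Our proof shows exactly what is needed in its place.

\begin{theorem}\label{thm:sharp}
For any matroid $M$ and biased graph $\GB$ with $E(M)=E(G)$, each of the statements $(1)$ and $(2)$ is equivalent to the following.
\begin{enumerate}
\item[$(3')$] Statement $(3)$ holds, and either no bracelet is dependent in $M$, or each independent bracelet lies in a single component of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proofs that (2) implies (1) and that (1) implies (3) used no connectivity, and (1) implies (2) by Theorem \ref{thm:bracelet}.

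Assume (2). If an independent bracelet has its cycles in different components, then these cycles are in $\Ff$ and no cycle meets both. So $\Ll$ is empty and no bracelet is dependent. Thus $(3')$ holds.

Conversely, assume $(3')$. By Lemmas \ref{lem:circuits} and \ref{lem:key}, $M=M(G,\Bb,\chi)$ for some $\chi$, and no cycle lies in both a dependent and an independent bracelet. This is all that was used to derive (2) in the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
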